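\documentclass[12pt,a4paper,fleqn]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpartir}
\usepackage{stmaryrd}
\usepackage[mathscr]{eucal}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\ETU}{\textnormal{\textsf{ETU}}}
\newcommand{\IRU}{\textnormal{\textsf{IRU}}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Atom}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sum}[1]{{\textstyle\sum}[#1]\,}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\tab}{\mathtt{tab}}
\newcommand{\lam}{\mathtt{lam}}
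\newcommand{\Pit}{\mathtt{Pi}}
\newcommand{\Sig}{\mathtt{Sig}}
\newcommand{\Eqt}{\mathtt{Eq}}
\newcommand{\Nt}{\mathtt{N}}
\newcommand{\suc}{\mathtt{suc}}
\newcommand{\iter}{\mathtt{iter}}
\newcommand{\rec}{\mathtt{rec}}
\newcommand{\Code}{\mathtt{Code}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\Univ}{\mathtt{Univ}}
\newcommand{\Un}{\mathtt{Un}}
\newcommand{\cx}{\mathtt{cx}}
\newcommand{\env}{\mathtt{env}}
\newcommand{\Disp}{\mathtt{Disp}}
\newcommand{\Ok}{\mathop{\mathtt{Ok}}}
\newcommand{\fv}{\mathop{\mathtt{fv}}}
\newcommand{\dom}{\mathop{\mathtt{dom}}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\El}{\mathscr{E}\!\ell}
\newcommand{\Cx}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Fam}{\mathscr{F}\!\mathit{am}}
\newcommand{\Elem}{\mathscr{E}\!\mathit{lem}}
\newcommand{\fib}{\mathbin{'}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cons}{\mathbin{::}}
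\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\denty}[1]{\llparenthesis#1\rrparenthesis}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bEq}{\mathbf{Eq}}
\newcommand{\brefl}{\mathbf{refl}}
\newcommand{\bEmp}{\mathbf{Emp}}
\newcommand{\bemp}{\mathbf{emp}}
\newcommand{\bNat}{\mathbf{Nat}}
\newcommand{\bzero}{\mathbf{zero}}
\newcommand{\bsucc}{\mathbf{succ}}
\newcommand{\bnrec}{\mathbf{nrec}}

\title{A Total Setoid Semantics for Extensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Pitts has shown that extensional type theory with universes (\ETU)
  has a semantics in displayed setoids, and is therefore consistent,
  provably in intensional type theory with induction-recursion (\IRU).
  We give a simpler proof. All our setoids inherit their equivalence
  relations from one type of well-founded trees, in which every raw
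  term has a value, whether or not it is well-typed. The universes come
  from one inductive-recursive definition that decodes directly into
  those trees. Soundness is then a single induction on derivations. It
  needs no partial interpretation and no admissibility results for
  \ETU.
\end{abstract}

\section{Introduction}

This paper gives a short proof of a theorem of \citet{Pitts26a}. The
theorem concerns a version \ETU{} of the extensional type theory of
\citet{ML84}, with a countable hierarchy of universes, presented by raw
terms and inductively defined judgements. It says that the well-formed
contexts, types and terms of \ETU{} can be interpreted by setoids and
displayed setoids, independently of their derivations and soundly for
definitional equality (Theorem~\ref{thm:main}), and that \ETU{} is
consistent (Theorem~\ref{thm:consis}). The point is that this can be done
in an intensional meta-theory \IRU{} that has no function
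extensionality, uniqueness of identity proofs, quotients or universe of
propositions.

The original proof has two laborious parts. The first builds setoid
universes in the manner of \citet{Alt99} and \citet{ABKSS21}. There are
three constructions (base, successor and contexts). Each defines an
equivalence of codes and a heterogeneous equivalence of elements by
recursion on pairs of codes, and each requires eight laws for those
relations, some proved simultaneously. The second part follows
\citet{Streicher91} in interpreting raw syntax partially. The
interpretation is given by its graph, which must be shown to be
single-valued, compatible with weakening and substitution, and total on
well-formed expressions. For the details of both parts the paper refers
to an Agda development.

We avoid both parts by working in a type $\V$ of \emph{tables}. A table
is a family of key--value pairs, whose keys and values are again tables.
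Three things account for the saving.
\begin{itemize}
\item Only one equivalence relation is defined by recursion, the one on
  $\V$. The laws of every setoid and displayed setoid in the model are
  inherited from it (Lemma~\ref{lem:disp}).
\item Application, abstraction and the type formers are operations on
  $\V$ that take no proofs as arguments. So raw terms can be evaluated
  by structural recursion, and the value of a term cannot depend upon a
  derivation.
\item For the same reason, a universe can be defined as the table
  \emph{generated} by the type formers, using induction-recursion with
  a decoding function valued in $\V$. Its closure properties follow in
  a few lines, without induction (Lemma~\ref{lem:univ}).
\end{itemize}

Much of this has a set-theoretic ancestry. Tables and their equivalence
are a small variation on the iterative sets of \citet{Aczel78}, with
ordered pairs built in. Evaluating terms as sets in an untyped
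environment is the method of \citet{Aczel99} and \citet{Barras10}; see
also \citet{Werner97}. Those authors interpret universes by inaccessible
sets or cardinals, so a proof in \IRU{} by their route also needs a
model of a set theory with such objects. The closest work besides that
of Pitts is by \citet{Palmgren19}, who obtains setoids from iterative
sets in Agda, as we do in Lemma~\ref{lem:disp}, and verifies semantic
counterparts of the rules of extensional type theory. He does not
interpret a syntax, and his type formers take extensionality proofs as
arguments. His universes are images of smaller types of iterative sets,
built over a tower of Tarski universes. We need neither axioms of set
theory nor smaller copies of $\V$. Our universes apply the idea of a
next-universe operator \citep{Palmgren98} directly to tables, and they
resemble the $\Pi\Sigma$-generated sets of \citet{Aczel82}. The
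contribution of this paper is that construction and the resulting proof,
which is short enough to give in full.

The meta-theory, the object theory, the notion of displayed setoid and
the properties (S1)--(S4) of the semantics are those of
\citet{Pitts26a}, and we use none of his lemmas. The universes that
witness the theorem are different from his: our codes are equivalent
when they denote equivalent tables, whereas his are compared constructor
by constructor. Unlike his proof, ours has not been checked by machine.

\subsection*{Outline}

Section~\ref{sec:iru} fixes the meta-theory. Section~\ref{sec:disp}
recalls displayed setoids and shows how tables give rise to them.
Section~\ref{sec:univ} constructs the type formers and the universes.
Section~\ref{sec:etu} lists the rules of \ETU, and
Section~\ref{sec:sem} gives its semantics and proves consistency.
Appendix~\ref{sec:small}, on which nothing else depends, shows how to
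dispense with the only large datatype that we use.

\section{Safe Agda (\IRU)}
\label{sec:iru}

As in \citet[section~2]{Pitts26a}, \IRU{} is the type theory of Agda
under the options \verb"--safe" and \verb"--without-K", leaving out
coinduction and irrelevance annotations. Everything below takes place in
it. We use dependent function types, record types, inductive families
and two universes, $\Set:\Set_1$. We make one inductive-recursive
definition \citep{Dybjer00}, of a datatype in $\Set$ together with a
function out of it.

\begin{nota}
  We write $(i:I)\to J\,i$ and $\Sum{i:I}J\,i$ for dependent function
  and pair types, $+$ for disjoint union, $\emptyset$, $\top$ and $\NN$
  for the empty, unit and natural number types, and $\equiv$ for the
  identity type. Statements are read as types. In particular ``there
  is'' means a $\Sigma$-type and ``iff'' means a pair of functions. When
  we have shown that for each $i$ there is a $j$ with some property and
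  then \emph{choose} $j$ as a function of $i$, we are just composing
  with the first projection.
\end{nota}

\section{Displayed Setoids}
\label{sec:disp}

The following notions are from \citet[section~3]{Pitts26a}, who traces
this form of displayed setoid to \citet{Hofmann95} and \citet{Pujet25}.

\begin{defn}
  \label{def:disp}
  A \emph{setoid} $S$ is a type $|S|:\Set$ with a $\Set$-valued relation
  $S\ni w\sim w'$ and proofs that it is reflexive, symmetric and
  transitive. A \emph{morphism} of setoids is a function with a proof
  that it preserves the relation.

  A \emph{setoid $B$ displayed over $S$} consists of
  $\|B\|:|S|\to\Set$, a $\Set$-valued relation $B\ni w,y\approx w',y'$
  for $y:\|B\|\,w$ and $y':\|B\|\,w'$, and proofs of the following:
  \begin{itemize}
  \item $w,y\approx w,y$;
  \item if $w\sim w'$ and $w,y\approx w',y'$, then $w',y'\approx w,y$;
  \item if $w\sim w'\sim w''$ and $w,y\approx w',y'\approx w'',y''$,
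    then $w,y\approx w'',y''$;
  \item if $w\sim w'$ and $y:\|B\|\,w$, then there is $y':\|B\|\,w'$
    with $w,y\approx w',y'$.
  \end{itemize}
  (The two components of the last item are called $\mathtt{coe}$ and
  $\mathtt{coh}$.) The \emph{fibre} $B\fib w$ is the setoid on
  $\|B\|\,w$ that relates $y$ and $y'$ when $w,y\approx w,y'$. The
  \emph{comprehension} $S\ltimes B$ is the setoid on
  $\Sum{w:|S|}\|B\|\,w$ with relation
  $(w\sim w')\times(w,y\approx w',y')$.
\end{defn}

\begin{defn}[\textbf{Tables}]
  \label{def:tab}
  The datatype $\V:\Set_1$ of \emph{tables} has one constructor
  \[
    \tab:(I:\Set)(k\,v:I\to\V)\to\V.
  \]
  We write $\{k\,i\mapsto v\,i\}_{i:I}$ for $x=\tab\,I\,k\,v$, and put
  $|x|=I$, $x_i=k\,i$ and $x^i=v\,i$. Thus \emph{row} $i$ of $x$ has
  \emph{key} $x_i$ and \emph{value} $x^i$. Two tables are
  \emph{equivalent} when each row of either is matched by a row of the
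  other. Formally, $x\simeq y:\Set$ is defined by recursion on $x$:
  \begin{equation}
    \label{eq:equiv}
    \begin{aligned}
      (x\simeq y)={}
      &\bigl((i:|x|)\to\Sum{j:|y|}(x_i\simeq y_j)\times(x^i\simeq y^j)\bigr)
        \times{}\\
      &\bigl((j:|y|)\to\Sum{i:|x|}(x_i\simeq y_j)\times(x^i\simeq y^j)\bigr).
    \end{aligned}
  \end{equation}
  The \emph{members} of a table are its keys, up to equivalence:
  \[
    (a\in x)=\Sum{i:|x|}(a\simeq x_i).
  \]
  We abbreviate $\{k\,i\mapsto k\,i\}_{i:I}$ to $\{k\,i\}_{i:I}$, and
  write $\nil$ for the table of this form with $I=\emptyset$.
\end{defn}

\begin{lem}
  \label{lem:equiv}
  The relation $\simeq$ is reflexive, symmetric and transitive, and
  $\in$ respects it in both arguments. Two tables of the form
  $\{k\,i\}_{i:I}$ are equivalent iff they have the same members.
\end{lem}
\begin{proof}
  Each of the three laws is proved by induction on the first table. For
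  reflexivity match each row with itself, for symmetry exchange the two
  halves of \eqref{eq:equiv}, and for transitivity compose the
  matchings. In each case the induction hypothesis applies to the keys
  and the values. The other statements follow from these laws and
  \eqref{eq:equiv}.
\end{proof}

This is our only proof by induction on tables.

\begin{lem}
  \label{lem:disp}
  Each table $x$ gives a setoid $\kappa\,x$ on $|x|$, which relates $i$
  and $j$ when $x_i\simeq x_j$. Equivalent tables give isomorphic
  setoids. If $S$ is a setoid and $F:|S|\to\V$ takes related elements to
  equivalent tables, then
  \[
    \|\Disp\,F\|\,w=|F\,w|,\qquad
    (\Disp\,F\ni w,i\approx w',j)=\bigl((F\,w)_i\simeq(F\,w')_j\bigr)
  \]
  defines a setoid $\Disp\,F$ displayed over $S$, with fibres
  $\kappa(F\,w)$.
\end{lem}
\begin{proof}
  All the reflexivity, symmetry and transitivity laws are instances of
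  those for $\simeq$. A proof of $x\simeq y$ contains functions
  $|x|\to|y|$ and $|y|\to|x|$ that preserve keys up to $\simeq$, so they
  are mutually inverse morphisms. Applied to $F\,w\simeq F\,w'$, this
  also gives $\mathtt{coe}$ and $\mathtt{coh}$.
\end{proof}

\section{Setoid Universes}
\label{sec:univ}

We first define the type formers on all tables and then generate
universes from them.

\subsection{Operations on tables}

A \emph{family over} a table $A$ is any function $B:|A|\to\V$. Families
$B$ over $A$ and $B'$ over $A'$ \emph{agree}, written $B\asymp B'$, if
\[
  (i:|A|)(j:|A'|)\to(A_i\simeq A'_j)\to(B\,i\simeq B'\,j).
\]
This type is in $\Set$. We call $B$ \emph{extensional} if $B\asymp B$.
For $h:(i:|A|)\to|B\,i|$ let $B\at h$ be the family
$\lambda i.\,(B\,i)_{h\,i}$ over $A$.

\begin{defn}
  For tables $A,f,a,b$ and arbitrary families $F,B$ over $A$, define
  \begin{align*}
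    \lam\,A\,F&=\{A_i\mapsto F\,i\}_{i:|A|}\\
    f\cdot a&=\{(f^i)_j\mapsto(f^i)^j\}_{(i,\_,j)\,:\,
      \sum[i:|f|]\,(a\simeq f_i)\times|f^i|}\\
    \Pit\,A\,B&=\{\lam\,A\,(B\at h)\}_{(h,\_)\,:\,
      \sum[h:(i:|A|)\to|B\,i|]\,(B\at h\asymp B\at h)}\\
    \langle a,b\rangle&=\{a\mapsto b\}_{\_:\top}\\
    \Sig\,A\,B&=\{\langle A_i,(B\,i)_j\rangle\}_{(i,j)\,:\,
      \sum[i:|A|]\,|B\,i|}\\
    \Eqt\,a\,b&=\{\nil\}_{\_\,:\,a\simeq b}\\
    \suc\,a&=\{a\}_{\_:\top}
  \end{align*}
\end{defn}

So $f\cdot a$ collects the rows of all the values that $f$ holds under
keys equivalent to $a$. It makes sense however many such keys there are.
The operation $\Sig$ is needed only for contexts.

\begin{lem}
  \label{lem:ops}\leavevmode
  \begin{enumerate}
  \item Application, $\Eqt$ and $\suc$ respect $\simeq$. Moreover
    $\langle a,b\rangle\simeq\langle a',b'\rangle$ iff $a\simeq a'$ and
    $b\simeq b'$.
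  \item If $F$ is extensional and $a\simeq A_i$, then
    $(\lam\,A\,F)\cdot a\simeq F\,i$.
  \item $f\in\Pit\,A\,B$ iff $f\simeq\lam\,A\,F$ for some extensional
    $F$ with $F\,i\in B\,i$ for all $i$.
  \item If $A\simeq A'$ and $B\asymp B'$, then
    $\lam\,A\,B\simeq\lam\,A'\,B'$, $\Pit\,A\,B\simeq\Pit\,A'\,B'$ and
    $\Sig\,A\,B\simeq\Sig\,A'\,B'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  In (a) and (d) it suffices by symmetry to match rows in one direction.

  (a) Let $f\simeq f'$ and $a\simeq a'$. A row of $f\cdot a$ is a row of
  some $f^i$ with $a\simeq f_i$. If row $j$ of $f'$ matches row $i$ of
  $f$, then $a'\simeq f'_j$ and $f^i\simeq(f')^j$. So the given row is
  matched by a row of $(f')^j$, which is a row of $f'\cdot a'$. For
  $\Eqt$, if $a\simeq a'$ and $b\simeq b'$, then $a\simeq b$ implies
  $a'\simeq b'$. The other claims are \eqref{eq:equiv} for tables with
  one row.

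  (b) The rows of $(\lam\,A\,F)\cdot a$ are those of the tables $F\,j$
  with $a\simeq A_j$. Each of these tables is equivalent to $F\,i$, and
  $F\,i$ is one of them.

  (c) From left to right take $F=B\at h$. Conversely, choose $h$ with
  $F\,i\simeq(B\,i)_{h\,i}$. Then $B\at h$ is extensional, and
  $\lam\,A\,F\simeq\lam\,A\,(B\at h)$ row by row.

  (d) Given $i:|A|$, take $j$ with $A_i\simeq A'_j$. Then
  $B\,i\simeq B'\,j$, which gives the claims for $\lam$ and $\Sig$. For
  $\Pit$, let $F$ be as in (c). Choose $\varphi:|A'|\to|A|$ with
  $A_{\varphi\,j}\simeq A'_j$ and put $F'=F\circ\varphi$. Since $F$ is
  extensional, so is $F'$, and $F\asymp F'$. Also
  $F'\,j\in B(\varphi\,j)\simeq B'\,j$. Hence
  $\lam\,A\,F\simeq\lam\,A'\,F'\in\Pit\,A'\,B'$ by (c).
\end{proof}

\begin{defn}
  Let $\overline0=\nil$, $\overline{1+n}=\suc\,\overline n$ and
  $\Nt=\{\overline n\}_{n:\NN}$. For $z,a:\V$ and $s:\V\to\V\to\V$ put
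  \begin{gather*}
    \iter\,z\,s\,0=z,\qquad
    \iter\,z\,s\,(1+n)=s\,\overline n\,(\iter\,z\,s\,n),\\
    \rec\,z\,s\,a=(\lam\,\Nt\,(\iter\,z\,s))\cdot a.
  \end{gather*}
\end{defn}

\begin{lem}
  \label{lem:rec}
  If $a\simeq\overline n$, then $\rec\,z\,s\,a\simeq\iter\,z\,s\,n$.
\end{lem}
\begin{proof}
  By \eqref{eq:equiv}, $\suc\,b$ is not equivalent to $\nil$, and
  $\suc\,b\simeq\suc\,b'$ implies $b\simeq b'$. So by induction
  $\overline m\simeq\overline n$ implies $m\equiv n$. Hence every family
  over $\Nt$ is extensional and Lemma~\ref{lem:ops}(b) applies.
\end{proof}

\subsection{The universe operation}

\begin{defn}
  \label{def:univ}
  Given $I:\Set$ and $X:I\to\V$, we define a datatype $\Code:\Set$
  simultaneously with a function $\dec:\Code\to\V$. The constructors are
  \begin{align*}
    \mathtt{base}&:I\to\Code\\
    \mathtt{eq}&:(c:\Code)(i\,j:|\dec\,c|)\to\Code\\
    \mathtt{pi},\mathtt{sig}&:(c:\Code)(d:|\dec\,c|\to\Code)\to\Code
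  \end{align*}
  and the recursive clauses are
  \begin{align*}
    \dec(\mathtt{base}\,i)&=X\,i
    &\dec(\mathtt{pi}\,c\,d)&=\Pit\,(\dec\,c)\,(\lambda i.\,\dec(d\,i))\\
    \dec(\mathtt{eq}\,c\,i\,j)&=\Eqt\,(\dec\,c)_i\,(\dec\,c)_j
    &\dec(\mathtt{sig}\,c\,d)&=\Sig\,(\dec\,c)\,(\lambda i.\,\dec(d\,i)).
  \end{align*}
  The \emph{universe generated by $X$} is the table
  $\Univ\,X=\{\dec\,c\}_{c:\Code}$.
\end{defn}

This has the shape of the usual inductive-recursive definition of a
Tarski universe. The only difference is that the decoding function takes
values in $\V$ rather than $\Set$, which the schema of \citet{Dybjer00}
allows. We do not ask $\dec\circ d$ to be extensional. The additional
codes that this lets in do no harm, because \ETU{} has no rule for
induction over a universe.

\begin{lem}
  \label{lem:univ}
  Let $W=\Univ\,X$. Then $X\,i\in W$ for all $i$, and for each $A\in W$:
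  \begin{enumerate}
  \item if $a\in A$ and $b\in A$, then $\Eqt\,a\,b\in W$;
  \item if $B$ is an extensional family over $A$ with $B\,i\in W$ for
    all $i$, then $\Pit\,A\,B\in W$ and $\Sig\,A\,B\in W$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The code $\mathtt{base}\,i$ witnesses the first claim. Let
  $A\simeq\dec\,c$. In (a) there are $i$ and $j$ with
  $a\simeq(\dec\,c)_i$ and $b\simeq(\dec\,c)_j$, so
  $\Eqt\,a\,b\simeq\dec(\mathtt{eq}\,c\,i\,j)$. In (b) choose
  $\varphi:|\dec\,c|\to|A|$ with $A_{\varphi\,j}\simeq(\dec\,c)_j$, and
  then choose $d$ with $B(\varphi\,j)\simeq\dec(d\,j)$. If
  $A_i\simeq(\dec\,c)_j$, then
  $B\,i\simeq B(\varphi\,j)\simeq\dec(d\,j)$. Thus
  $B\asymp\dec\circ d$, and by Lemma~\ref{lem:ops}(d) the codes
  $\mathtt{pi}\,c\,d$ and $\mathtt{sig}\,c\,d$ are as required.
\end{proof}

\subsection{The hierarchy and a universe for contexts}

By recursion on $l:\NN$ we define a type $I_l:\Set$ paired with a
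function $X_l:I_l\to\V$. Write $\Code_l$, $\dec_l$ and $\Un\,l$ for the
codes, decoding function and universe generated by $X_l$.
\begin{itemize}
\item $I_0=\top+\top$, and $X_0$ lists $\nil$ and $\Nt$.
\item $I_{1+l}=\top+\Code_l$, and $X_{1+l}$ lists $\Un\,l$ and the
  tables $\dec_l\,c$.
\end{itemize}
One more use of Definition~\ref{def:univ} gives a universe
$\Un\,\omega$ for contexts.
\begin{itemize}
\item $I_\omega=\top+\Sum{l:\NN}\Code_l$, and $X_\omega$ lists
  $\overline1$ and all the tables $\dec_l\,c$.
\end{itemize}
Since a universe contains its generators, we have
\begin{gather}
  \nil\in\Un\,0,\qquad\Nt\in\Un\,0,\qquad\Un\,l\in\Un(1+l),\qquad
  \overline1\in\Un\,\omega,\label{eq:gens}\\
  A\in\Un\,l\text{ implies }A\in\Un\,m
  \quad\text{for $m\geq l$ and for $m=\omega$.}\label{eq:cumul}
\end{gather}
Lemma~\ref{lem:disp} now supplies the setoid universes and their generic
displays:
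\[
  \U_l=\kappa(\Un\,l),\qquad\El_l=\Disp\,\dec_l,\qquad
  \Cx=\kappa(\Un\,\omega),\qquad\E=\Disp\,\dec_\omega.
\]
Their underlying types and relations are all in $\Set$. From now on we
drop the subscript on $\dec$.

\section{Extensional Type Theory with Universes}
\label{sec:etu}

The syntax of \ETU{} is well-scoped and locally nameless
\citep{Pitts26b}. An \emph{$n$-term} may contain names $x:\Atom$, where
$\Atom$ is a copy of $\NN$, and free de~Bruijn indices $\mathtt{i}_k$ with
$k<n$. It may also be regarded as an $m$-term for any $m\geq n$. A
\emph{term} is a $0$-term. The term constructors are
\begin{gather*}
  \bU_l\qquad\Pi_{l,l'}\,A\,B\qquad\lambda_A\,b\qquad f\cdot_{A,B}a
  \qquad\bEq_A\,a\,a'\qquad\brefl_A\,a\\
  \bEmp\qquad\bemp_A\,a\qquad\bNat\qquad\bzero\qquad\bsucc\,a\qquad
  \bnrec_B\,z\,s\,a
\end{gather*}
where $B$ and $b$ lie under one binder and $s$ lies under two. For a
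$(1+n)$-term $t$ and a term $a$, the \emph{concretion} $t[a]$ is the
$n$-term obtained as follows: under $k$ binders of $t$, replace
$\mathtt{i}_k$ by $a$ and lower the greater indices by one. We write
$\fv t$ for the finite set of names in $t$.

A context is either $\diamond$ or $\Gamma;x:_lA$, and $\dom\Gamma$ is
the set of names that $\Gamma$ declares. The judgements are
$\Ok\Gamma$, $\Gamma\vdash a:_lA$ and $\Gamma\vdash a=a':_lA$. We write
``${}:\bU_l$'' for ``${}:_{1+l}\bU_l$''. The rules are in
Figure~\ref{fig:rules}, with three conventions.
\begin{itemize}
\item The ambient context $\Gamma$ is left implicit, and $m$ stands for
  $\max\,l\,l'$.
\item A premise $x:_lA\vdash J$ is quantified cofinitely
  \citep{ACPPW08}: for some finite set of names, it provides a
  derivation of $\Gamma;x:_lA\vdash J$ for every $x$ outside that set.
  Premises with two distinct names $x$ and $y$ are read in the same way.
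\item Each congruence rule also stands for a typing rule, obtained by
  erasing the primes on terms and replacing each equation $t=t$ by $t$.
\end{itemize}
\citet{Pitts26a} prints a selection of the rules. We give the others in
their standard form, including both of the usual formulations of
$\eta$-conversion. His rules also carry extra ``helper'' premises. We
omit them, which loses nothing: forgetting those premises turns a
derivation that has them into one of ours.

\begin{figure}[p]
  \footnotesize
  \textbf{Contexts, variables, conversion and constants}
  \begin{mathpar}
    \inferrule{ }{\Ok\diamond}\and
    \inferrule{A:\bU_l\\ x\notin\dom\Gamma}{\Ok(\Gamma;x:_lA)}\and
    \inferrule{\Ok\Gamma\\ (x:_lA)\text{ in }\Gamma}{x:_lA}\and
    \inferrule{a:_lA}{a=a:_lA}\and
    \inferrule{a=a':_lA}{a'=a:_lA}\and
    \inferrule{a=a':_lA\\ a'=a'':_lA}{a=a'':_lA}\and
    \inferrule{a:_lA\\ A=A':\bU_l}{a:_lA'}\and
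    \inferrule{a=a':_lA\\ A=A':\bU_l}{a=a':_lA'}\and
    \inferrule{\Ok\Gamma}{\bU_l:\bU_{1+l}}\and
    \inferrule{\Ok\Gamma}{\bEmp:\bU_0}\and
    \inferrule{\Ok\Gamma}{\bNat:\bU_0}\and
    \inferrule{\Ok\Gamma}{\bzero:_0\bNat}
  \end{mathpar}
  \textbf{Congruence and typing}
  \begin{mathpar}
    \inferrule{A=A':\bU_l\\ x:_lA\vdash B[x]=B'[x]:\bU_{l'}}
      {\Pi_{l,l'}\,A\,B=\Pi_{l,l'}\,A'\,B':\bU_m}\and
    \inferrule{A=A':\bU_l\\ x:_lA\vdash b[x]=b'[x]:_{l'}B[x]}
      {\lambda_A\,b=\lambda_{A'}\,b':_m\Pi_{l,l'}\,A\,B}\and
    \inferrule{A=A':\bU_l\\ x:_lA\vdash B[x]=B'[x]:\bU_{l'}\\
      f=f':_m\Pi_{l,l'}\,A\,B\\ a=a':_lA}
      {f\cdot_{A,B}a=f'\cdot_{A',B'}a':_{l'}B[a]}\and
    \inferrule{A=A':\bU_l\\ a=a':_lA\\ c=c':_lA}
      {\bEq_A\,a\,c=\bEq_{A'}\,a'\,c':\bU_l}\and
    \inferrule{A=A':\bU_l\\ a=a':_lA}
      {\brefl_A\,a=\brefl_{A'}\,a':_l\bEq_A\,a\,a}\and
    \inferrule{A=A':\bU_l\\ a=a':_0\bEmp}
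      {\bemp_A\,a=\bemp_{A'}\,a':_lA}\and
    \inferrule{a=a':_0\bNat}{\bsucc\,a=\bsucc\,a':_0\bNat}\and
    \inferrule{x:_0\bNat\vdash B[x]=B'[x]:\bU_l\\ z=z':_lB[\bzero]\\
      a=a':_0\bNat\\\\
      x:_0\bNat;y:_lB[x]\vdash s[x][y]=s'[x][y]:_lB[\bsucc\,x]}
      {\bnrec_B\,z\,s\,a=\bnrec_{B'}\,z'\,s'\,a':_lB[a]}
  \end{mathpar}
  \textbf{Computation and extensionality}
  \begin{mathpar}
    \inferrule{x:_lA\vdash b[x]:_{l'}B[x]\\ a:_lA}
      {(\lambda_A\,b)\cdot_{A,B}a=b[a]:_{l'}B[a]}\;(\beta)\and
    \inferrule{f:_m\Pi_{l,l'}\,A\,B}
      {f=\lambda_A(f\cdot_{A,B}\mathtt{i}_0):_m\Pi_{l,l'}\,A\,B}\;(\eta)\and
    \inferrule{f:_m\Pi_{l,l'}\,A\,B\\ f':_m\Pi_{l,l'}\,A\,B\\
      x:_lA\vdash f\cdot_{A,B}x=f'\cdot_{A,B}x:_{l'}B[x]}
      {f=f':_m\Pi_{l,l'}\,A\,B}\;(\eta')\and
    \inferrule{z:_lB[\bzero]\\
      x:_0\bNat;y:_lB[x]\vdash s[x][y]:_lB[\bsucc\,x]}
      {\bnrec_B\,z\,s\,\bzero=z:_lB[\bzero]}\;(\beta_0)\and
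    \inferrule{z:_lB[\bzero]\\
      x:_0\bNat;y:_lB[x]\vdash s[x][y]:_lB[\bsucc\,x]\\ a:_0\bNat}
      {\bnrec_B\,z\,s\,(\bsucc\,a)=s[a][\bnrec_B\,z\,s\,a]:_lB[\bsucc\,a]}
      \;(\beta_+)\and
    \inferrule{a:_lA\\ c:_lA\\\\ e:_l\bEq_A\,a\,c}{a=c:_lA}
      \;(\mathtt{Reflect})\and
    \inferrule{a:_lA\\ c:_lA\\\\ e:_l\bEq_A\,a\,c\\ e':_l\bEq_A\,a\,c}
      {e=e':_l\bEq_A\,a\,c}\;(\mathtt{UIP})
  \end{mathpar}
  \caption{The rules of \ETU}
  \label{fig:rules}
\end{figure}

We need one syntactic fact, and only in Section~\ref{sec:semf}. Call a
context \emph{good} if each of its initial segments $\Delta;x:_lA$
satisfies $x\notin\dom\Delta$, $\fv A\subseteq\dom\Delta$ and
$\Delta\vdash A:\bU_l$.

\begin{lem}
  \label{lem:scope}
  If a judgement with context $\Gamma$ is derivable, then $\Gamma$ is
  good and every name in the judgement belongs to $\dom\Gamma$.
\end{lem}
\begin{proof}
  By induction on the derivation. The empty context is good, and for
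  context extension the premises and the induction hypothesis give
  exactly what is required. Every other rule has a premise in context
  $\Gamma$, so $\Gamma$ is good. This also settles the variable rule. In
  the remaining rules, the conclusion is built by constructors and
  concretion from $n$-terms that occur in the premises. Instantiate each
  cofinite premise at names that occur in none of those $n$-terms, and
  use $\fv t\subseteq\fv(t[a])\subseteq\fv t\cup\fv a$.
\end{proof}

\section{Semantics of \ETU}
\label{sec:sem}

Contexts will be interpreted in $\Cx$, types in a setoid $\Fam_l$
displayed over $\Cx$, and terms in a setoid $\Elem_l$ displayed over
$\Cx\ltimes\Fam_l$. Here is the specification given by
\citet[section~6]{Pitts26a}. In (S1)--(S3), $p$ and $p'$ are derivations
of $\Ok\Gamma$, $q$ and $q'$ of $\Gamma\vdash A:\bU_l$, and $r$ and $r'$
of $\Gamma\vdash a:_lA$. We write $C'$, $T'$ and $t'$ for the results of
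using the primed derivations.
\begin{itemize}
\item[(S1)] \textbf{Contexts.} There is $C=\den{\Gamma}_p:|\Cx|$, and
  $\Cx\ni C\sim C'$.
\item[(S2)] \textbf{Types.} There is
  $T=\denty{\Gamma\vdash_lA}_{p,q}:\|\Fam_l\|\,C$, and
  $\Fam_l\ni C,T\approx C',T'$.
\item[(S3)] \textbf{Terms.} There is
  $t=\den{\Gamma\vdash_la}_{p,q,r}:\|\Elem_l\|(C,T)$, and
  \[
    \Elem_l\ni(C,T),t\approx(C',T'),t'.
  \]
\item[(S4)] \textbf{Definitional equality.} If
  $\Gamma\vdash A=A':\bU_l$ and $q'':(\Gamma\vdash A':\bU_l)$, then
  \[
    \Fam_l\fib C\ni T\sim\denty{\Gamma\vdash_lA'}_{p,q''}.
  \]
  If $\Gamma\vdash a=a':_lA$ and $r'':(\Gamma\vdash a':_lA)$, then
  \[
    \Elem_l\fib(C,T)\ni t\sim\den{\Gamma\vdash_la'}_{p,q,r''}.
  \]
\end{itemize}
The constructs of \ETU{} must also receive their intended meanings, so
Theorem~\ref{thm:main} will say what $C$, $T$ and $t$ denote.

\subsection{Families and their elements}

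\begin{defn}
  For $C:|\Cx|$ put
  \begin{align*}
    \|\Fam_l\|\,C&=|\Pit\,(\dec\,C)\,(\lambda\_.\,\Un\,l)|\\
    \|\Elem_l\|(C,T)&=|\Pit\,(\dec\,C)\,(\dec\circ T)|.
  \end{align*}
  An element of either type is a function paired with a proof, and we
  use the same letter for the pair and the function. The relations
  $\Fam_l\ni C,T\approx C',T'$ and
  $\Elem_l\ni(C,T),t\approx(C',T'),t'$ are respectively
  \begin{gather}
    \forall c\,c'\to(\E\ni C,c\approx C',c')\to
      (\U_l\ni T\,c\sim T'\,c'),\label{eq:fam}\\
    \forall c\,c'\to(\E\ni C,c\approx C',c')\to
      (\El_l\ni T\,c,t\,c\approx T'\,c',t'\,c').\label{eq:elem}
  \end{gather}
\end{defn}

Unfolding $\Pit$ shows that these are the definitions of
\citet[section~6.1]{Pitts26a}, applied to our universes. A family $T$ is
a setoid morphism from $\E\fib C$ to $\U_l$, and an element $t$ is a
section of $\El_l$ along $T$. The proofs that they carry are
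\eqref{eq:fam} and \eqref{eq:elem} with equal data on the two sides. As
there, $\|\Fam_l\|\,C$ is definitionally equal to
$\|\Elem_{1+l}\|(C,\mathit{univ}_l)$, where $\mathit{univ}_l$ is constantly
the $\mathtt{base}$ code for $\Un\,l$.

\begin{lem}
  $\Fam_l$ is a setoid displayed over $\Cx$, and $\Elem_l$ is a setoid
  displayed over $\Cx\ltimes\Fam_l$.
\end{lem}
\begin{proof}
  In both cases the type over a base point $w$ has the form
  $|\Pit\,(A\,w)\,(B\,w)|$, where $w\sim w'$ implies $A\,w\simeq A\,w'$
  and $B\,w\asymp B\,w'$. By Lemmas~\ref{lem:ops}(d)
  and~\ref{lem:disp}, these are the underlying types of the displayed
  setoid $\Disp(\lambda w.\,\Pit\,(A\,w)\,(B\,w))$. Take $h$ over $w$ and
  $h'$ over $w'$, and let $F=(B\,w)\at h$ and $F'=(B\,w')\at h'$. The
  relation of that displayed setoid is
  $\lam\,(A\,w)\,F\simeq\lam\,(A\,w')\,F'$, while ours is $F\asymp F'$.
  The laws in Definition~\ref{def:disp} only involve related base
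  points, so it is enough that the two relations imply each other when
  $w\sim w'$. One implication is Lemma~\ref{lem:ops}(d). For the other,
  apply the two $\lam$ tables to equivalent keys and use
  Lemma~\ref{lem:ops}(a,b).
\end{proof}

\subsection{Evaluation of raw terms}

An \emph{environment} is a function $\rho:\Atom\to\V$, and
$\rho[x\mapsto u]$ is its update at $x$. Indices take their values from
a sequence $\delta:\NN\to\V$, and $u\cons\delta$ is the sequence with
head $u$ and tail $\delta$. For $g:\V\to\V$ and a table $A$, let
$g\res A$ be the family $\lambda i.\,g\,A_i$ over $A$. It is extensional
if $g$ respects $\simeq$.

\begin{defn}
  \label{def:eval}
  The \emph{value} $\den t\rho\,\delta:\V$ of an $n$-term $t$ is defined
  by recursion on $t$. With $\rho$ and $\delta$ fixed, write $\hat a$ for
  $\den a\rho\,\delta$. For subterms under one or two binders write
  \[
    \hat b=\lambda u.\,\den b\rho\,(u\cons\delta),\qquad
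    \hat s=\lambda u\,v.\,\den s\rho\,(u\cons v\cons\delta).
  \]
  The clauses are:
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{l|l@{\qquad\quad}l|l}
      t&\den t\rho\,\delta&t&\den t\rho\,\delta\\\hline
      x&\rho\,x&\bEq_A\,a\,c&\Eqt\,\hat a\,\hat c\\
      \mathtt{i}_k&\delta\,k&\brefl_A\,a,\ \bEmp,\ \bemp_A\,a&\nil\\
      \bU_l&\Un\,l&\bNat&\Nt\\
      \Pi_{l,l'}\,A\,B&\Pit\,\hat A\,(\hat B\res\hat A)&\bzero&\nil\\
      \lambda_A\,b&\lam\,\hat A\,(\hat b\res\hat A)&\bsucc\,a&\suc\,\hat a\\
      f\cdot_{A,B}a&\hat f\cdot\hat a
      &\bnrec_B\,z\,s\,a&\rec\,\hat z\,\hat s\,\hat a
    \end{array}
  \]
  For a term $a$ we put $\den a\rho=\den a\rho\,(\lambda\_.\,\nil)$.
\end{defn}

\begin{lem}
  \label{lem:eval}\leavevmode
  \begin{enumerate}
  \item Let $t$ be an $n$-term. If $\rho\,x\simeq\rho'\,x$ for all $x$
    in $\fv t$ and $\delta\,k\simeq\delta'\,k$ for all $k<n$, then
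    $\den t\rho\,\delta\simeq\den t\rho'\,\delta'$. This remains true if
    on one side $t$ is regarded as an $m$-term, where $m\geq n$.
  \item $\den{t[a]}\rho\,\delta\simeq\den t\rho\,(\den a\rho\cons\delta)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Call two functions on tables equivalent if they take equivalent
  arguments to equivalent results. Every constructor clause of
  Definition~\ref{def:eval} takes equivalent ingredients to equivalent
  values. For $\Pi$ and $\lambda$ this is Lemma~\ref{lem:ops}(d), since
  restrictions of equivalent functions agree. For $\bnrec$, the two
  sequences given by $\iter$ are pointwise equivalent by induction on
  $\NN$, so their $\lam$ tables match row by row and
  Lemma~\ref{lem:ops}(a) applies. The other clauses are constant or are
  covered by Lemma~\ref{lem:ops}(a). Both forms of (a) follow by
  induction on $t$, the hypotheses taking care of names and indices.

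  For (b), let $t[a]_k$ be the result of the replacement that concretion
  performs under $k$ binders. Let $\delta^k$ be $\delta$ with
  $\den a\rho$ inserted at position $k$. We prove
  $\den{t[a]_k}\rho\,\delta\simeq\den t\rho\,\delta^k$ for all $k$ and
  $\delta$, by induction on $t$. A name, or an index other than
  $\mathtt{i}_k$, has the same value on both sides. The case of
  $\mathtt{i}_k$ is (a) for the $0$-term $a$. For constructors use the
  first paragraph. Under a binder, if $u\simeq u'$ then
  $(u\cons\delta)^{1+k}$ and $u'\cons\delta^k$ are pointwise equivalent,
  so the induction hypothesis and (a) show that the two functions are
  equivalent. The same argument applies under two binders.
\end{proof}

\subsection{Soundness}

Write $\rho\models\Gamma$ if $\rho\,x\in\den A\rho$ for every
declaration $x:_lA$ in $\Gamma$. We abbreviate ``$u\simeq u'$ and
$u\in X$'' to $u\simeq u'\in X$.

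\begin{thm}
  \label{thm:sound}
  Suppose $\rho\models\Gamma$. If $\Gamma\vdash a:_lA$, then
  $\den a\rho\in\den A\rho$. If $\Gamma\vdash a=a':_lA$, then
  $\den a\rho\simeq\den{a'}\rho\in\den A\rho$.
\end{thm}
\begin{proof}
  By induction on derivations, for all $\rho$ at once. Nothing is claimed
  about $\Ok\Gamma$. The claim for $a:_lA$ is equivalent to the claim for
  $a=a:_lA$, so the argument for each congruence rule also covers its
  typing rule. We use the notation of Definition~\ref{def:eval} with
  $\delta=\lambda\_.\,\nil$. By Lemma~\ref{lem:eval}, which we use without
  further mention, functions such as $\hat b$ and $\hat s$ respect
  $\simeq$, and
  \[
    \den{b[a]}\rho\simeq\hat b\,\hat a,\qquad
    \den{s[a][c]}\rho\simeq\hat s\,\hat a\,\hat c.
  \]

  \emph{Premises with binders.} Consider a premise
  $x:_lA\vdash b[x]=b'[x]:_{l'}B[x]$ and let $u\in\hat A$. Pick $x$ outside
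  the finite set of the premise and occurring in none of
  $\Gamma,A,b,b',B$. Then $\rho[x\mapsto u]\models\Gamma;x:_lA$. In this
  environment $b[x]$, $b'[x]$ and $B[x]$ have values equivalent to
  $\hat b\,u$, $\hat b'\,u$ and $\hat B\,u$. So the induction hypothesis
  gives
  \begin{equation}
    \label{eq:bind1}
    \hat b\,u\simeq\hat b'\,u\in\hat B\,u\qquad\text{for all }u\in\hat A.
  \end{equation}
  In particular $\hat b\res\hat A\asymp\hat b'\res X$ for any table $X$,
  because $\hat A_i\simeq X_j$ implies
  $\hat b\,\hat A_i\simeq\hat b'\,\hat A_i\simeq\hat b'\,X_j$. In the same
  way, using two fresh names and $\rho[x\mapsto u][y\mapsto v]$, the
  premise about $s$ in the rules for $\bnrec$ gives
  \begin{equation}
    \label{eq:bind2}
    \hat s\,u\,v\simeq\hat s'\,u\,v\in\hat B(\suc\,u)
    \qquad\text{for all }u\in\Nt\text{ and }v\in\hat B\,u.
  \end{equation}

  \emph{Variables, conversion and constants.} The variable rule holds
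  because $\rho\models\Gamma$. Reflexivity, symmetry, transitivity and
  the two conversion rules hold by Lemma~\ref{lem:equiv}. For the
  constants use \eqref{eq:gens} and $\nil=\overline0\in\Nt$.

  \emph{$\Pi$-types.} We have $\hat A\simeq\hat A'\in\Un\,l$. By
  \eqref{eq:bind1}, $\hat B\res\hat A\asymp\hat B'\res\hat A'$ and
  $\hat B\,\hat A_i\in\Un\,l'$ for all $i$. The values of the two
  $\Pi$-types are equivalent by Lemma~\ref{lem:ops}(d). They belong to
  $\Un\,m$ by \eqref{eq:cumul} and Lemma~\ref{lem:univ}(b).

  \emph{Abstraction.} We have $\hat A\simeq\hat A'$. By
  \eqref{eq:bind1}, $\hat b\res\hat A\asymp\hat b'\res\hat A'$ and
  $\hat b\,\hat A_i\in\hat B\,\hat A_i$ for all $i$. Apply
  Lemma~\ref{lem:ops}(d) and (c).

  \emph{Application.} Lemma~\ref{lem:ops}(a) gives
  $\hat f\cdot\hat a\simeq\hat f'\cdot\hat a'$. By Lemma~\ref{lem:ops}(c),
  $\hat f\simeq\lam\,\hat A\,F$ for an extensional $F$ with
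  $F\,i\in\hat B\,\hat A_i$ for all $i$. Take $i$ with
  $\hat a\simeq\hat A_i$. Then
  $\hat f\cdot\hat a\simeq F\,i\in\hat B\,\hat a$ by
  Lemma~\ref{lem:ops}(a,b).

  \emph{Rules $(\beta)$, $(\eta)$ and $(\eta')$.} For $(\beta)$, take $i$
  with $\hat a\simeq\hat A_i$. The left-hand side has value equivalent to
  $\hat b\,\hat A_i$ by Lemma~\ref{lem:ops}(b), and
  $\hat b\,\hat A_i\simeq\hat b\,\hat a\in\hat B\,\hat a$ by
  \eqref{eq:bind1}. Next, with $F$ as in the previous case we have
  $\hat f\cdot\hat A_i\simeq F\,i$ for all $i$, and therefore
  \[
    \hat f\simeq\lam\,\hat A\,(\lambda i.\,\hat f\cdot\hat A_i).
  \]
  This gives $(\eta)$. In $(\eta')$ the same holds for $\hat f'$, and
  the last premise gives $\hat f\cdot\hat A_i\simeq\hat f'\cdot\hat A_i$
  as in \eqref{eq:bind1}. So $\hat f\simeq\hat f'$. In both rules the
  required membership comes from the first premise.

  \emph{Equality types.} The rule for $\bEq$ holds by
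  Lemmas~\ref{lem:ops}(a) and~\ref{lem:univ}(a). By definition,
  $u\in\Eqt\,\hat a\,\hat c$ iff $\hat a\simeq\hat c$ and $u\simeq\nil$.
  This gives the rule for $\brefl$ and the equivalences in
  $(\mathtt{Reflect})$ and $(\mathtt{UIP})$, whose memberships come from
  their premises.

  \emph{The empty type.} In the rule for $\bemp$ we have $\hat a\in\nil$.
  The first component of this is an element of $\emptyset$, from which
  the conclusion follows.

  \emph{Natural numbers.} If $\hat a\simeq\hat a'\simeq\overline n$, then
  $\suc\,\hat a\simeq\suc\,\hat a'\simeq\overline{1+n}$, which gives the
  rule for $\bsucc$. For $\bnrec$ put $R=\iter\,\hat z\,\hat s$ and
  $R'=\iter\,\hat z'\,\hat s'$. We claim that
  \begin{equation}
    \label{eq:iter}
    R\,n\simeq R'\,n\in\hat B\,\overline n\qquad\text{for all }n:\NN.
  \end{equation}
  The case $n=0$ is given by the premise about $z$. If the claim holds
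  for $n$, then by \eqref{eq:bind2}
  \[
    \hat s\,\overline n\,(R\,n)\simeq\hat s'\,\overline n\,(R\,n)
    \simeq\hat s'\,\overline n\,(R'\,n)\in\hat B\,(\overline{1+n}),
  \]
  which is the claim for $1+n$. Now take $n$ with
  $\hat a\simeq\hat a'\simeq\overline n$. By Lemma~\ref{lem:rec} the two
  $\bnrec$ terms have values equivalent to $R\,n$ and $R'\,n$, so
  \eqref{eq:iter} gives the congruence rule. The premises of $(\beta_0)$
  and $(\beta_+)$ likewise yield \eqref{eq:iter}, with $R'=R$. By
  Lemma~\ref{lem:rec}, both sides of $(\beta_0)$ have values equivalent to
  $R\,0\in\hat B\,\overline0$. If $\hat a\simeq\overline n$, then both sides
  of $(\beta_+)$ have values equivalent to
  $\hat s\,\overline n\,(R\,n)=R(1+n)\in\hat B(\suc\,\hat a)$.
\end{proof}

\subsection{The semantic functions}
\label{sec:semf}

A proof of membership contains an index. We obtain the functions in
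(S1)--(S3) by reading off those indices from Theorem~\ref{thm:sound}.
First we turn contexts into tables.

\begin{defn}
  By recursion on a raw context $\Gamma$, define a table $\cx\,\Gamma$
  together with an environment $\env\,\gamma$ for each
  $\gamma:|\cx\,\Gamma|$:
  \begin{align*}
    \cx\,\diamond&=\overline1,\qquad\env\,\_=\lambda\_.\,\nil,\\
    \cx(\Gamma;x:_lA)
    &=\Sig\,(\cx\,\Gamma)\,(\lambda\gamma.\,\den A(\env\,\gamma)),\\
    \env(\gamma,i)&=(\env\,\gamma)[x\mapsto(\den A(\env\,\gamma))_i].
  \end{align*}
\end{defn}

\begin{lem}
  \label{lem:cx}\leavevmode
  \begin{enumerate}
  \item For every term $a$, the family
    $\lambda\gamma.\,\den a(\env\,\gamma)$ over $\cx\,\Gamma$ is
    extensional.
  \item If $\Gamma$ is good, then $\cx\,\Gamma\in\Un\,\omega$ and
    $\env\,\gamma\models\Gamma$ for all $\gamma$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Equivalent pairs have equivalent components. So, by induction on
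  $\Gamma$, if $(\cx\,\Gamma)_\gamma\simeq(\cx\,\Gamma)_{\gamma'}$ then
  $\env\,\gamma$ and $\env\,\gamma'$ are pointwise equivalent. Now use
  Lemma~\ref{lem:eval}(a).

  (b) By induction on the context, the empty case being \eqref{eq:gens}.
  Suppose $\Gamma;x:_lA$ is good. By the induction hypothesis,
  Theorem~\ref{thm:sound} and \eqref{eq:cumul}, each
  $\den A(\env\,\gamma)$ belongs to $\Un\,\omega$. Hence so does
  $\cx(\Gamma;x:_lA)$, by (a) and Lemma~\ref{lem:univ}(b). Since $x$
  occurs in neither $\Gamma$ nor $A$, updating $\env\,\gamma$ at $x$
  preserves satisfaction of $\Gamma$ and, up to $\simeq$, the value of
  $A$. The new value of $x$ is a key of that value, so
  $\env(\gamma,i)\models\Gamma;x:_lA$.
\end{proof}

\begin{thm}
  \label{thm:main}
  In \IRU{} there are semantic functions satisfying
  \textnormal{(S1)--(S4)}. Moreover, with $C$, $T$ and $t$ as there, each
  $c:\|\E\|\,C$ determines an environment $\rho_{p,c}\models\Gamma$ such
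  that
  \begin{equation}
    \label{eq:meaning}
    \dec(T\,c)\simeq\den A\rho_{p,c},\qquad
    (\dec(T\,c))_{t\,c}\simeq\den a\rho_{p,c}.
  \end{equation}
  For any derivations $p_0$ of $\Ok\diamond$ and $p_1$ of
  $\Ok(\Gamma;x:_lA)$ we have
  \begin{equation}
    \label{eq:cxmeaning}
    \dec\den\diamond_{p_0}\simeq\overline1,\qquad
    \dec\den{\Gamma;x:_lA}_{p_1}\simeq\Sig\,(\dec\,C)\,(\dec\circ T).
  \end{equation}
\end{thm}
\begin{proof}
  Given $p$, Lemmas~\ref{lem:scope} and~\ref{lem:cx}(b) provide a code $C$
  with $\dec\,C\simeq\cx\,\Gamma$, which we take as $\den\Gamma_p$. The
  table $\cx\,\Gamma$ does not depend on $p$, so (S1) holds.

  For $c:|\dec\,C|$ choose $\gamma$ with
  $(\dec\,C)_c\simeq(\cx\,\Gamma)_\gamma$ and put
  $\rho_{p,c}=\env\,\gamma$. By Lemma~\ref{lem:cx} this satisfies
  $\Gamma$, and for every term $e$
  \begin{equation}
    \label{eq:indep}
    (\E\ni C,c\approx C',c')\to\den e\rho_{p,c}\simeq\den e\rho_{p',c'}.
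  \end{equation}

  Theorem~\ref{thm:sound} applied to $q$ gives
  $\den A\rho_{p,c}\in\Un\,l$. Let $T\,c$ be the first component of this
  proof. Applied to $r$ it gives
  $\den a\rho_{p,c}\in\den A\rho_{p,c}\simeq\dec(T\,c)$. Let $t\,c$ be the
  first component of the resulting proof of
  $\den a\rho_{p,c}\in\dec(T\,c)$. The second components give
  \eqref{eq:meaning}.

  If $\E\ni C,c\approx C',c'$, then \eqref{eq:meaning} and
  \eqref{eq:indep} give
  \begin{gather*}
    \dec(T\,c)\simeq\den A\rho_{p,c}\simeq\den A\rho_{p',c'}
    \simeq\dec(T'\,c'),\\
    (\dec(T\,c))_{t\,c}\simeq\den a\rho_{p,c}\simeq\den a\rho_{p',c'}
    \simeq(\dec(T'\,c'))_{t'\,c'}.
  \end{gather*}
  These are \eqref{eq:fam} and \eqref{eq:elem}. With the same derivations
  on both sides, they are the proofs that make $T$ an element of
  $\|\Fam_l\|\,C$ and $t$ an element of $\|\Elem_l\|(C,T)$. With arbitrary
  derivations they give (S2) and (S3). For (S4), take $p'=p$ and insert
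  into the respective chain the equivalence
  $\den A\rho_{p,c'}\simeq\den{A'}\rho_{p,c'}$ or
  $\den a\rho_{p,c'}\simeq\den{a'}\rho_{p,c'}$ from
  Theorem~\ref{thm:sound}.

  The first half of \eqref{eq:cxmeaning} holds by construction. The
  second follows from Lemma~\ref{lem:ops}(d), because
  $\cx\,\Gamma\simeq\dec\,C$ and, by \eqref{eq:meaning} and
  Lemma~\ref{lem:cx}(a), the family
  $\lambda\gamma.\,\den A(\env\,\gamma)$ agrees with $\dec\circ T$.
\end{proof}

By \eqref{eq:cxmeaning}, contexts denote iterated dependent sums. By
\eqref{eq:meaning} and Lemma~\ref{lem:disp}, the setoid
$\El_l\fib(T\,c)$ denoted by $A$ at $c$ is isomorphic to
$\kappa(\den A\rho_{p,c})$, so Definition~\ref{def:eval} gives each type
its intended meaning. Thus $\bEmp$ denotes the empty setoid, $\bNat$
denotes $\NN$ with propositional equality, and $\bU_l$ denotes $\U_l$. A
$\Pi$-type denotes all the dependent functions that respect equivalence,
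compared pointwise. An equality type denotes the proofs that its two
terms are equivalent, any two such proofs being related.

\subsection{Consistency}

\begin{thm}
  \label{thm:consis}
  \IRU{} proves that there is no term $a$ with
  $\diamond\vdash a:_0\bEmp$.
\end{thm}
\begin{proof}
  The environment $\rho=\lambda\_.\,\nil$ satisfies $\diamond$. From a
  derivation of $\diamond\vdash a:_0\bEmp$, Theorem~\ref{thm:sound}
  produces a proof of $\den a\rho\in\nil$. Its first component has type
  $|\nil|=\emptyset$.
\end{proof}

\section{Conclusion}

We have proved Pitts's theorem by changing the order of construction.
His proof builds the typed model first and then fits raw syntax into it.
The operations of that model require well-typed arguments, which is why
the interpretation starts out partial. Here raw syntax is evaluated
first, typing is a property of the resulting values, and the typed model
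is extracted at the end. No step of the argument uses induction on codes
beyond the definition of $\dec$. Consistency needs neither
Lemma~\ref{lem:scope} nor any displayed setoid.

The method depends on having one domain of values for all types. It does
not replace Streicher's partial interpretation for the different problem
of interpreting syntax in an arbitrary model.

\appendix
\section{Avoiding the Large Datatype}
\label{sec:small}

\IRU{} allows the datatype $\V:\Set_1$, but \citet{Pitts26a} uses
$\Set_1$ only to classify collections of small types. Our proof can be
carried out under that restriction too. After Lemma~\ref{lem:equiv} we
used only the operations $\tab$, $|x|$, $x_i$ and $x^i$ and these facts:
\begin{itemize}
\item $\simeq$ is a $\Set$-valued equivalence relation, and the two
  sides of \eqref{eq:equiv} imply each other;
\item if $x=\tab\,I\,k\,v$, then $|x|$ is definitionally $I$,
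  $x_i\simeq k\,i$ and $x^i\simeq v\,i$.
\end{itemize}
They can be realized by a record type, using the familiar picture of
sets as pointed graphs \citep{Aczel88}.

A \emph{graph} is a record consisting of a type $P:\Set$ of nodes, a
family $E:P\to\Set$, and functions $K,L:(x:P)\to E\,x\to P$. For a node
$x$ write $|x|=E\,x$, $x_i=K\,x\,i$ and $x^i=L\,x\,i$. Given two graphs,
let $x\simeq y$ be the inductive family in $\Set$, indexed by a node of
each, whose only constructor takes the right-hand side of
\eqref{eq:equiv} as its argument. Symmetry and transitivity (across three
graphs) are proved as in Lemma~\ref{lem:equiv}, now by induction on the
first proof. So a node that is related to any node is related to itself.

Let $\V$ be the record type of a graph, a node $x$ and a proof of
$x\simeq x$. That proof relates each $x_i$ and $x^i$ to some node, hence
to itself, so these are again elements of $\V$. This gives the first
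fact. To define $\tab\,I\,k\,v$, take the disjoint union of the graphs of
all the $k\,i$ and $v\,i$. Add a new node $x$ with $|x|=I$, and let $x_i$
and $x^i$ be the copies of the distinguished nodes of $k\,i$ and $v\,i$.
If $\iota$ is the inclusion of a summand, then $y\simeq y'$ implies
$y\simeq\iota\,y'$, by induction on the proof. Hence $k\,i\simeq x_i$ and
$v\,i\simeq x^i$. It follows that $x_i\simeq x_i$ and $x^i\simeq x^i$, and
so $x\simeq x$. This gives the second fact.

\end{document}
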